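\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\End}{\mathrm{End}}
\newcommand{\wt}{\mathrm{wt}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title{Bounded order property of Miyamoto automorphisms of \\
 vertex operator algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the automorphisms that rational subalgebras induce
 on a unitary vertex operator algebra $V$ with $V_1=0$.
Each subalgebra is assumed to be a Virasoro algebra
 or to equal its double commutant.
We prove that $k$ such automorphisms generate a finite group
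 whose order is bounded in terms of the types of the subalgebras,
 independently of $V$.
In particular, the Miyamoto involutions of any central charge $c<1$
 have an $N$-transposition property with $N$ depending only on $c$,
 and two automorphisms of order three coming from the 3-state Potts model
 generate a group of absolutely bounded order.
\end{abstract}

\section{Introduction}

Two $2A$-involutions of the Monster have a product of order at most $6$
 \cite{C}.
This fact has an explanation in the theory of vertex operator algebras (VOAs).
The Monster acts on the Moonshine VOA $V^\natural$ \cite{FLM},
 and its $2A$-involutions are the involutions $\tau_e$
 which Miyamoto \cite{M1} attached to the Ising vectors $e$,
 the conformal vectors of central charge $1/2$.
Sakuma \cite{S} proved that $|\tau_e\tau_f|\leq 6$
 for Ising vectors $e$ and $f$ of any VOA $V$ with $V_1=0$
 and a positive-definite invariant form.
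Thus the bound comes from the Ising model and not from $V^\natural$.

The Ising model is only the first of many sources of automorphisms.
Miyamoto defined an involution $\tau_e$
 for a conformal vector $e$ of any of the central charges
$$
 c_m=1-\frac{6}{(m+2)(m+3)}, \qquad m=1,2,\dots,
$$
 and in \cite{M2} he attached an automorphism of order three
 to the 3-state Potts algebra $L(4/5,0)\oplus L(4/5,3)$.
The $3A$-elements of the Monster arise in the latter way (see \cite{HLY2}).
More generally, any grading of the fusion rules of a rational subalgebra
 gives automorphisms.
Griess \cite[Topic 3.2]{G} posed the problem of finding
 further general types of involutions of VOAs
 for which the orders of the products of pairs are restricted.

The results in this direction that we know of
 concern vectors with few eigenvalues on the Griess algebra $V_2$.
The $\sigma$-involutions of central charge $1/2$ are 3-transpositions \cite{M1},
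 and the VOAs generated by the corresponding vectors
 are classified in \cite{JLY}.
Certain $\sigma$-involutions of central charge $4/5$ are treated in \cite{LY},
 and those of central charges $7/10$ and $6/7$
 related to the Baby Monster and the largest Fischer group
 in \cite{HLY1,HLY2}.
Sakuma's calculation has also been extended to axial algebras
 with four eigenvalues (see \cite{HRS,MM}).
The number of possible eigenvalues grows with $m$,
 and to our knowledge no bound independent of $V$ was known
 for general $\tau$-involutions with $m\geq 2$, or for the Potts automorphisms.

Here $V$ is a complex VOA with $V_0=\C\1$ and $V_1=0$
 having a real form with positive-definite invariant bilinear form.
We say that $V$ is of moonshine type.
Let $U$ be a rational subalgebra of $V$ with conformal vector $u$.
We call $U$ canonical if it is the smallest or the largest
 subalgebra with conformal vector $u$.
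A Miyamoto automorphism attached to $U$ is an automorphism of $V$
 which is a scalar on each isotypic component of the $U$-module $V$.
All the automorphisms mentioned above are of this kind.

Our main result (Theorem \ref{main}) is the following.
\begin{quote}
{\it Let $\U_1,\dots,\U_k$ be rational VOAs of moonshine type.
There is a number $N$, depending only on $\U_1,\dots,\U_k$, such that
 $|\la d_1,\dots,d_k\ra|\leq N$ whenever $V$ is of moonshine type and
 each $d_i$ is a Miyamoto automorphism of $V$
 attached to a canonical subalgebra of type $\U_i$.}
\end{quote}
Nothing is assumed about the central charge of $V$, the dimension of $V_2$
 or the rationality of $V$.
For $k=2$ we obtain an answer to the problem of Griess
 for the whole unitary series $c_m$,
 and the corresponding statement for the Potts model.
The bounds are far from sharp, and we do not recover the number $6$.

The plan of the proof is taken from \cite{S}.
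There the action of $\tau_e$ on $x\in V_2$ is expressed
 through $e\cdot x$ and $e\cdot(e\cdot x)$.
This leads to a short linear relation among the vectors of a dihedral orbit.
Distinct Ising vectors are far apart \cite{M3},
 so a long orbit cannot satisfy such a relation.

We follow the same three steps, but we calculate no multiplication table.
First, a Miyamoto automorphism acts on $V_2$ as the zero mode $o(w)$
 of a vector $w$ of bounded weight and bounded norm,
 and so does a product of boundedly many of them.
The operator norm of $o(w)$ on $V_2$ is at most a constant times $|w|$,
 where the constant does not depend on $V$.
Second, suppose that all elements $g$ of a finite group are represented
 in this way by vectors $w_g$.
Each irreducible constituent of $V_2$ then forces some Fourier coefficients
 of $g\mapsto w_g$ to be large.
Bessel's inequality limits the number and the degrees of the constituents,
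 and hence the dimension spanned by an orbit.
Third, we show that conjugates of a rational subalgebra
 cannot be too close to each other, which bounds the length of the orbit.

In a dihedral group every element is a product of
 at most two conjugates of the generators.
For other groups we use a theorem of Nikolov and Segal \cite{NS},
 which depends on the classification of finite simple groups.
The case of two involutions does not need it.

\section{Rational Subalgebras and the Griess Algebra}

We write $Y(v,z)=\sum_n v_{(n)}z^{-n-1}$ for the vertex operators
 of a complex VOA $V$, $\omega$ for its conformal vector,
 and $L_n=\omega_{(n+1)}$.
We say that $V$ is {\it of moonshine type} if
$$
 V=\oplus_{n\geq 0}V_n, \quad V_0=\C\1, \quad V_1=0,
$$
 and $V$ is equipped with a real form $V_\R\ni\1,\omega$ on which
 the invariant bilinear form with $\la\1,\1\ra=1$ is positive-definite.
Such a VOA is simple.
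Put $(x|y)=\la x,\bar y\ra$, $|x|=(x|x)^{1/2}$ and
 $V_{\leq N}=\oplus_{n\leq N}V_n$.
Every automorphism preserves $\la\cdot,\cdot\ra$.
Hence it is {\it unitary}, meaning that it preserves $(\cdot|\cdot)$,
 exactly when it preserves $V_\R$.

For $v\in V_n$ we have $|L_{-1}v|^2=|L_1v|^2+2n|v|^2$,
 and $L_1$ is the adjoint of $L_{-1}$.
By induction, $|L_{-1}v|^2\leq n(n+1)|v|^2$. Therefore
\begin{equation}\label{L-1}
 |L_{-1}v|\leq (N+1)|v| \qquad \mbox{for } v\in V_{\leq N}.
\end{equation}
We shall also use the skew symmetry
\begin{equation}\label{skew}
 x_{(n)}y=\sum_{i\geq 0}\frac{(-1)^{n+i+1}}{i!}L_{-1}^i\,y_{(n+i)}x .
\end{equation}

\subsection{Rational subalgebra and Miyamoto automorphism}

A {\it subalgebra} of $V$ will mean a graded vertex subalgebra $U$
 which is stable under complex conjugation and which is a VOA,
 with the inherited grading, for a real conformal vector $u\in V_2$.
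Set
$$
 L^u_n=u_{(n+1)}, \qquad L'_n=L_n-L^u_n .
$$
These are two commuting unitary representations of the Virasoro algebra,
 and the $L'_n$ commute with all modes of $U$ (see \cite{FZ}).
By unitarity, $L^u_0$ and $L'_0$ are diagonalizable
 with non-negative eigenvalues, and
\begin{equation}\label{kernel}
 L'_{-1}v=0 \qquad \mbox{if } L'_0v=0 .
\end{equation}
The smallest subalgebra with conformal vector $u$
 is the Virasoro VOA $\la u\ra$ generated by $u$.
The largest is $\ker L'_0$, the commutant of the commutant of $U$.
We call $U$ {\it canonical} if $U=\la u\ra$ or $U=\ker L'_0$.

Let $\U$ be a VOA of moonshine type.
A subalgebra $U$ has {\it type} $\U$
 if there is an isomorphism $\U\to U$ preserving the real forms.
Such an isomorphism is an isometry, and we use it to identify $\U$ with $U$.

Assume that $\U$ is rational,
 that is, every admissible $\U$-module is completely reducible.
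Then $\U$ has finitely many irreducible modules,
 and their weight spaces are finite-dimensional \cite{DLM1}.
Let $M^1,\dots,M^r$ be those irreducible modules which have
 a positive-definite invariant Hermitian form.
On each $M^j$ this form is unique up to a scalar, and we fix one.
The lowest weight $h_j$ of $M^j$ is non-negative.
If $h_j=0$, then a vector of weight zero is killed by $L^u_{-1}$,
 so that $M^j\cong\U$.

If $U\subset V$ has type $\U$, we obtain an orthogonal decomposition
\begin{equation}\label{isotypic}
 V=\bigoplus_{j=1}^r M^j\otimes W^j, \qquad W^j={\rm Hom}_{\U}(M^j,V).
\end{equation}
The modes of $U$ act on the first factors and the $L'_n$ on the second.
By Schur's lemma the form on each summand is the product of
 the fixed form on $M^j$ with a positive-definite form on $W^j$.

\begin{lmm}\label{U-modes}
Let $\U$ be rational and $N\geq 0$.
The following hold for every subalgebra of type $\U$
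 of every $V$ of moonshine type. \\
{\rm (1)} The eigenvalues of $L^u_0$ and $L'_0$ on $V_{\leq N}$
 lie in a finite set depending only on $\U$ and $N$. \\
{\rm (2)} For $a\in\U$ and $n\in\Z$, the norm of $a_{(n)}$ on $V_{\leq N}$
 is bounded in terms of $\U$, $a$, $n$ and $N$.
\end{lmm}

\begin{proof}
Let $M^j_{\leq N}$ be the sum of the weight spaces of $M^j$
 of weight at most $N$. It is finite-dimensional.
Since $L_0=L^u_0+L'_0$ and $L'_0\geq 0$, we have
 $V_{\leq N}\subset\oplus_j M^j_{\leq N}\otimes W^j$.
This gives (1).
It also shows that the norm in (2) is at most
 the largest of the norms of $a_{(n)}$ on the spaces $M^j_{\leq N}$.
\end{proof}

An automorphism $d$ of $V$ is a {\it Miyamoto automorphism attached to} $U$
 if it acts as a scalar $\chi_j$ on each summand $M^j\otimes W^j$
 of (\ref{isotypic}).
We put $\chi_j=1$ when $W^j=0$.

\begin{lmm}\label{order}
A Miyamoto automorphism attached to $U$ is unitary and has order at most $r$.
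In particular, there are at most $(r!)^r$ of them.
\end{lmm}

\begin{proof}
Since $V$ is simple, $Y(x,z)y\neq 0$ for non-zero $x,y\in V$
 \cite[Proposition 11.9]{DL}.
So the set of eigenvalues of $d$ is closed under multiplication.
It has at most $r$ elements, and thus it is a cyclic group of order at most $r$.
The summands of (\ref{isotypic}) are orthogonal, so $d$ is unitary.
Finally, $d$ is determined by the $\chi_j$, and $\chi_j^{r!}=1$.
\end{proof}

Powers of $d$ are again attached to $U$.
If $g$ is a unitary automorphism, then $gdg^{-1}$ is attached to $gU$,
 which has the same type as $U$.

\subsection{Griess algebra}

Let $B=V_2$, with the commutative product $x\cdot y=x_{(1)}y$,
 and let $B_\R=B\cap V_\R$.
The trilinear form $\la x\cdot y,z\ra$ on $B$ is symmetric.
For $y\in B$ write $y[n]=y_{(n+1)}$.
Since $V_1=0$, the vector $y$ is quasi-primary.
So $[L_{-1},y[1]]=-2y[0]$, and the adjoint of $y[n]$ is $y[-n]$ if $y$ is real.
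By (\ref{skew}) we have $y_{(0)}y=\frac12L_{-1}(y\cdot y)$,
 and the commutator formula becomes
\begin{equation}\label{comm}
 [y[m],y[n]]=\frac{m-n}{2}\,(y\cdot y)[m+n]
 +\delta_{m+n,0}\,\frac{m^3-m}{6}\,\la y,y\ra .
\end{equation}

The next lemma uses the description of idempotents
 as critical points of the cubic form, which goes back to \cite{MN}.

\begin{lmm}\label{cubic}
We have $|x\cdot y|\leq\beta|x||y|$ for $x,y\in B_\R$, where $\beta=18$.
\end{lmm}

\begin{proof}
We may assume $B\neq 0$.
Let $\mu$ be the maximum of $F(x)=\la x\cdot x,x\ra$
 on the unit sphere of $B_\R$.
It is positive because $F(\omega)>0$.
At a maximum point $x$ we have $x\cdot x=\mu x$.
By (\ref{comm}), the modes of $2x/\mu$ give a unitary representation
 of the Virasoro algebra of central charge $8/\mu^2$,
 with $\1$ as a highest weight vector.
A positive central charge of such a representation is at least $1/2$ \cite{FQS}.
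Hence $\mu\leq 4$.
For unit vectors $x,y,z\in B_\R$, polarization gives
$$
 48\,\la x\cdot y,z\ra=\sum_{\epsilon_1,\epsilon_2,\epsilon_3=\pm1}
 \epsilon_1\epsilon_2\epsilon_3\,F(\epsilon_1x+\epsilon_2y+\epsilon_3z)
 \leq 8\cdot 27\cdot 4 .
$$
\end{proof}

We now bound all modes of $B$ independently of $V$.
Estimating modes through their commutators is a standard device
 in the theory of energy bounds (see \cite{BS}).

\begin{prp}\label{B-modes}
For $N\geq 0$ and $n\in\Z$ there is a constant $C$,
 depending only on $N$ and $n$, such that
$$
 |y_{(n)}v|\leq C|y||v| \qquad \mbox{for } y\in B,\ v\in V_{\leq N}.
$$
\end{prp}

\begin{proof}
It suffices to treat real unit vectors $y$.
For $m\geq 0$ let $s_{m,N}$ be the supremum, over all such $y$,
 of the norm of $y[-m]$ on $V_{\leq N}$.
It is finite because the weight spaces are finite-dimensional.
It is non-decreasing in $N$, and we put $s_{m,N}=0$ for $N<0$.
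By taking adjoints, the norm of $y[m]$ on $V_{\leq N}$ is at most $s_{m,N-m}$.
So it is enough to bound the numbers $s_{m,N}$.

For $m\geq 1$, (\ref{comm}) gives
$$
 |y[-m]v|^2=|y[m]v|^2+m\,\big((y\cdot y)[0]v\,\big|\,v\big)+\frac{m^3-m}{6}|v|^2 .
$$
By Lemma \ref{cubic} it follows that
\begin{equation}\label{recursion}
 s_{m,N}^2\leq s_{m,N-m}^2+m\beta\,s_{0,N}+\frac{m^3-m}{6}.
\end{equation}
On the other hand, $2y[0]=y[1]L_{-1}-L_{-1}y[1]$ and (\ref{L-1}) show that
\begin{equation}\label{zero}
 s_{0,N}\leq (N+1)\,s_{1,N}.
\end{equation}
Combining (\ref{zero}) with the case $m=1$ of (\ref{recursion}), we get
$$
 s_{1,N}(s_{1,N}-s_{1,N-1})\leq s_{1,N}^2-s_{1,N-1}^2\leq\beta(N+1)\,s_{1,N}.
$$
Thus $s_{1,N}\leq s_{1,N-1}+\beta(N+1)$, and so $s_{1,N}\leq\beta(N+1)(N+2)/2$.
Now (\ref{zero}) bounds $s_{0,N}$,
 and (\ref{recursion}) bounds every $s_{m,N}$ by induction on $N$.
\end{proof}

For $w\in V_p$ let $o(w)=w_{(p-1)}$, and extend $o$ linearly to $V$.
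The operator $o(w)$ preserves each $V_n$.

\begin{prp}\label{zero mode}
For $N\geq 0$ there is a constant $C_N$, depending only on $N$, such that
$$
 |o(w)x|\leq C_N|w||x| \qquad \mbox{for } w\in V_{\leq N},\ x\in B .
$$
\end{prp}

\begin{proof}
For $w\in V_p$, (\ref{skew}) gives
$$
 o(w)x=\sum_{i=0}^{2}\frac{(-1)^{p+i}}{i!}L_{-1}^i\,x_{(p-1+i)}w ,
$$
 because $x_{(p-1+i)}w\in V_{2-i}$.
Apply Proposition \ref{B-modes} and (\ref{L-1}), and sum over $p\leq N$.
\end{proof}

\section{Subspace Spanned by an Orbit}

Fix rational VOAs $\U_1,\dots,\U_k$ of moonshine type.
For $V$ of moonshine type, let $D$ be the set of all Miyamoto automorphisms
 of $V$ attached to subalgebras of one of these types.
The aim of this section is to bound the dimension spanned by an orbit in $B$
 under a finite group generated by $k$ elements of $D$.

We recall the second Zhu product of Dong, Li and Mason \cite{DLM2}.
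For homogeneous $a$ it is given by
\begin{equation}\label{star}
 a*b=\sum_{m=0}^{2}(-1)^m\binom{m+2}{2}
 {\rm Res}_z\,\frac{(1+z)^{\wt(a)+2}}{z^{m+3}}\,Y(a,z)b ,
\end{equation}
 and it is extended linearly.
We need two facts about it (see \cite{DLM2,DJ}).
\begin{itemize}
\item[(Z1)] For any VOA, $o(a*b)=o(a)o(b)$ on the homogeneous subspaces
 of degrees $0$, $1$ and $2$ of an admissible module.
 In particular this holds on $B$ for $a,b\in V$.
\item[(Z2)] If $\U$ is rational, then $o$ maps $\U$ onto
 $\bigoplus_M\bigoplus_{i=0}^2\End(M(i))$.
 Here $M$ runs over the irreducible modules, and $M(i)$ is the weight space
 whose weight exceeds the lowest one by $i$.
\end{itemize}

\begin{lmm}\label{one}
Let $\U$ be rational.
There is a finite set $A\subset\U$, depending only on $\U$,
 with the following property.
If $d$ is a Miyamoto automorphism attached to a subalgebra of type $\U$,
 then $d=o(a)$ on $B$ for some $a\in A$.
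\end{lmm}

\begin{proof}
For each sequence $(\chi_1,\dots,\chi_r)$ with $\chi_j^{r!}=1$,
 use (Z2) to choose $a\in\U$ such that
 $o(a)$ is the scalar $\chi_j$ on $M^j(i)$ for all $j$ and $i\leq 2$.
Let $A$ be the set of the chosen vectors.
Since $h_j\geq 0$ and $L'_0\geq 0$, the space $B$ is contained in
 $\oplus_j\oplus_{i\leq 2}M^j(i)\otimes W^j$.
The assertion now follows from Lemma \ref{order}.
\end{proof}

\begin{prp}\label{words}
For $\ell\geq 0$ there are numbers $N_\ell$ and $K_\ell$,
 depending only on $\ell$ and $\U_1,\dots,\U_k$, with the following property.
If $g$ is a product of at most $\ell$ elements of $D$,
 then there is $w_g\in V_{\leq N_\ell}$ such that
$$
 |w_g|\leq K_\ell \qquad\mbox{and}\qquad o(w_g)=g \mbox{ on } B .
$$
\end{prp}

\begin{proof}
For $\ell=0$ take $w_g=\1$.
Let $g=dg'$, where $d\in D$ is attached to a subalgebra $U$
 and $g'$ is a product of at most $\ell-1$ elements of $D$.
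Take $a\in U$ for $d$ as in Lemma \ref{one} and put $w_g=a*w_{g'}$.
Then $o(w_g)=g$ on $B$ by (Z1).

By (\ref{star}), the operator $b\mapsto a*b$ is a finite linear combination
 of modes of the homogeneous components of $a$.
The combination depends only on $a$ as an element of some $\U_i$,
 and there are finitely many possibilities for this element.
Hence the operator raises weights by a bounded amount,
 and its norm on $V_{\leq N_{\ell-1}}$ is bounded by Lemma \ref{U-modes}(2).
\end{proof}

The following proposition replaces the explicit linear relation of \cite{S}.

\begin{prp}\label{Bessel}
Let $G$ be a finite group of automorphisms of $V$,
 each of which is a product of at most $\ell$ elements of $D$.
Let $\pi_1,\dots,\pi_t$ be the pairwise inequivalent
 irreducible representations of $G$ occurring in $B$. Then
$$
 \sum_{s=1}^t\deg\pi_s\leq (C_{N_\ell}K_\ell)^2 .
$$
Consequently, every $G$-orbit in $B$ spans a subspace
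 of dimension at most $(C_{N_\ell}K_\ell)^4$.
\end{prp}

\begin{proof}
Put $C=C_{N_\ell}$ and $n_s=\deg\pi_s$.
Choose $w_g$ for each $g\in G$ by Proposition \ref{words}.
The group $G$ is unitary.
Take an orthonormal basis $x^s_1,\dots,x^s_{n_s}$ of a copy of $\pi_s$ in $B$,
 and set
$$
 f^s_{ij}(g)=(gx^s_j\,|\,x^s_i), \qquad
 \hat w^s_{ij}=\frac{1}{|G|}\sum_{g\in G}\overline{f^s_{ij}(g)}\,w_g
 \ \in V_{\leq N_\ell}.
$$
By Schur's orthogonality relations, the functions $\sqrt{n_s}\,f^s_{ij}$
 are orthonormal for the uniform probability measure on $G$.
Bessel's inequality, applied to each coordinate of $g\mapsto w_g$, gives
\begin{equation}\label{upper}
 \sum_{s,i,j}n_s|\hat w^s_{ij}|^2\leq\frac{1}{|G|}\sum_{g\in G}|w_g|^2
 \leq K_\ell^2 .
\end{equation}
On the other hand, since $o(w_g)=g$ on $B$,
$$
 \big(o(\hat w^s_{ij})x^s_j\,\big|\,x^s_i\big)
 =\frac{1}{|G|}\sum_{g\in G}|f^s_{ij}(g)|^2=\frac{1}{n_s}.
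$$
So $|\hat w^s_{ij}|\geq 1/(Cn_s)$ by Proposition \ref{zero mode}.
There are $n_s^2$ pairs $(i,j)$ for each $s$.
Hence the left side of (\ref{upper}) is at least $\sum_s n_s/C^2$,
 and this proves the inequality.

The image of $\C[G]$ in $\End(B)$ has dimension
 $\sum_s n_s^2\leq(\sum_s n_s)^2$, which gives the last assertion.
\end{proof}

\begin{thm}\label{span}
There is a number $n_0$, depending only on $\U_1,\dots,\U_k$,
 with the following property.
If $d_1,\dots,d_k\in D$ generate a finite group $G$,
 then every $G$-orbit in $B$ spans a subspace of dimension at most $n_0$.
\end{thm}

\begin{proof}
The set $D$ is closed under taking powers and under conjugation by $G$.
By Proposition \ref{Bessel} it suffices to write each element of $G$
 as a product of at most $\ell$ elements of $D$,
 with $\ell$ depending only on $k$.

If $k=2$ and $d_1^2=d_2^2=1$, then $\ell=2$ will do.
Indeed, a word of odd length in $d_1$ and $d_2$ is conjugate to one of them,
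 and a word of even length is a word of odd length multiplied by $d_1$.

In general we use the following theorem of Nikolov and Segal
 \cite[Theorem 1.2]{NS}.
There is a function $\phi$ such that,
 if a finite group $G$ is generated by $d_1,\dots,d_k$,
 then every element of $[G,G]$ is a product of $\phi(k)$ factors of the form
$$
 [x_1,d_1][y_1,d_1^{-1}]\cdots[x_k,d_k][y_k,d_k^{-1}], \qquad x_i,y_i\in G .
$$
Each commutator here is a product of two elements of $D$.
Every coset of $[G,G]$ contains an element $d_1^{m_1}\cdots d_k^{m_k}$.
Therefore we can take $\ell=k+4k\phi(k)$.
\end{proof}

\section{Bounded Order Property}

It remains to pass from the dimension spanned by an orbit to its length.
For Ising vectors, \cite{S} does this by means of
 the estimate $\la e,f\ra\leq 1/12$ of \cite{M3}.
We need a substitute for an arbitrary rational VOA $\U$ of moonshine type.
The only difficulty comes from modules of lowest weight one,
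 and we deal with them first.

Let $u$ be the conformal vector of $\U$,
 and let $M$ be an irreducible $\U$-module of lowest weight $1$.
For $a\in\U$ define $T_a:M(0)\to M$ by
\begin{equation}\label{Ta}
 T_a\alpha=\sum_{i\geq 0}\frac{(-1)^{i+1}}{i!}(L^u_{-1})^i\,a_{(i)}\alpha .
\end{equation}

\begin{lmm}\label{weight one}
If $\alpha\in M(0)$ and $T_a\alpha=0$ for all $a\in\U$, then $\alpha=0$.
If $\U=\la u\ra$, then $\U$ has no irreducible module of lowest weight $1$.
\end{lmm}

\begin{proof}
The space $E=\U\oplus M$ is a VOA with conformal vector $u$.
The products of two elements of $M$ are zero,
 and the products of $M$ with $\U$ are given by skew symmetry
 (see \cite[Section 4.8]{LL}).
In $E$ we have $\alpha_{(0)}a=T_a\alpha$.
So the hypothesis says that $\alpha_{(0)}=0$ on $E$.

We use Li's operator \cite[Section 5]{Li}.
Let $\alpha$ be a primary vector of weight one in a VOA, with
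 $\alpha_{(0)}=0$ and $\alpha_{(1)}\alpha\in\C\1$, and put
$$
 \Delta(z)=\exp\Big(\sum_{m\geq 1}\frac{(-1)^{m+1}}{m}\,\alpha_{(m)}z^{-m}\Big).
$$
Then $\tilde Y(a,z)=Y(\Delta(z)a,z)$ defines
 a new weak module structure on the VOA.
We apply this to $E$ and restrict $\tilde Y$ to $\U$.
The resulting $\U$-module $\tilde E$ is admissible for the grading of $E$,
 because $\alpha_{(m)}$ lowers weights by $m$.
Since $\Delta(z)a\in a+M[z^{-1}]$, the subspace $M$ is a submodule
 with its original action, and $\tilde E/M\cong\U$.
Moreover $\Delta(z)u=u+z^{-1}\alpha$,
 so that $u_{(0)}$ acts on $\tilde E$ as $L^u_{-1}+\alpha_{(-1)}$.

By rationality, $M$ has a complementary submodule in $\tilde E$.
Thus there is $v\in M$ such that
$$
 0=(L^u_{-1}+\alpha_{(-1)})(\1+v)=\alpha+L^u_{-1}v .
$$
All weights of $L^u_{-1}v$ are at least $2$. Hence $\alpha=0$.

For every $\alpha\in M(0)$, (\ref{Ta}) gives
 $T_u\alpha=-L^u_{-1}\alpha+L^u_{-1}\alpha=0$.
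Since $\alpha_{(0)}$ is a derivation of $E$, it vanishes on $\la u\ra$.
So the second assertion follows from the first.
\end{proof}

The spaces $M^j(0)$ are finite-dimensional.
By the lemma we can therefore fix a finite set $S\subset\U$
 of homogeneous vectors, with $u\in S$, and a number $\kappa>0$ such that
\begin{equation}\label{kappa}
 \sum_{a\in S}|T_a\alpha|^2\geq\kappa|\alpha|^2
 \qquad\mbox{whenever } h_j=1 \mbox{ and } \alpha\in M^j(0).
\end{equation}
If $\U=\la u\ra$, we take $S=\{u\}$.

\begin{prp}\label{separation}
There is $\delta>0$, depending only on $\U$, with the following property.
Let $U\subset V$ be a subalgebra of type $\U$
 and $g$ a unitary automorphism of $V$.
If $|ga-a|\leq\delta$ for all $a\in S$, then $gu=u$.
\end{prp}

\begin{proof}
The letter $C$ denotes constants depending only on $\U$ and not on $\delta$.
Put $y=gu-u\in B_\R$, so that $|y|\leq\delta$.
From $u\cdot u=2u$ and $gu\cdot gu=2gu$ we obtain
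$$
 (1-L^u_0)y=\tfrac12\,y\cdot y .
$$
Write $y=y'+y''$, where $L^u_0y'=y'$ and $y''$ is orthogonal to
 the eigenspace of $L^u_0$ for the eigenvalue $1$.
By Lemma \ref{U-modes}(1) and Lemma \ref{cubic},
\begin{equation}\label{y''}
 |y''|\leq C|y|^2\leq C\delta|y| .
\end{equation}

Next we estimate $y'$.
Let $Q$ be the orthogonal projection of $V$
 onto the eigenspace of $L'_0$ for the eigenvalue $1$.
By (\ref{kernel}), $QL'_{-1}=0$.
For $a\in S$ we have $(gu)_{(0)}ga=g(L_{-1}a)=L_{-1}ga$,
 that is, $y_{(0)}ga=L'_{-1}ga$.
Hence $Q(y_{(0)}ga)=0$, or equivalently
$$
 Q(y'_{(0)}a)=-Q(y''_{(0)}a)-Q\big(y_{(0)}(ga-a)\big).
$$
By Proposition \ref{B-modes} and (\ref{y''}),
\begin{equation}\label{Qy'}
 |Q(y'_{(0)}a)|\leq C\delta|y| .
\end{equation}

Since $\U_1=0$ and $M^j\cong\U$ when $h_j=0$,
 the vector $y'$ lies in the sum of the spaces $M^j(0)\otimes W^j$ with $h_j=1$.
(Here $\U_1$ means the weight one space of $\U$.)
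Also $L'_0y'=y'$.
Expand $y'_{(0)}a$ by (\ref{skew}) and substitute $L_{-1}=L^u_{-1}+L'_{-1}$.
The operators $a_{(i)}$ and $L^u_{-1}$ commute with $L'_0$,
 while $L'_{-1}$ raises its eigenvalue.
So $Q$ kills exactly the terms containing $L'_{-1}$, and
$$
 Q(y'_{(0)}a)=(T_a\otimes 1)y' .
$$
Expanding $y'$ in orthonormal bases of the $W^j$, we see from (\ref{kappa}) that
 $\sum_{a\in S}|(T_a\otimes 1)y'|^2\geq\kappa|y'|^2$.
Thus (\ref{Qy'}) gives $|y'|\leq C\delta|y|$.
Together with (\ref{y''}), this yields $|y|\leq C\delta|y|$.
If $\delta<1/C$, then $y=0$.
\end{proof}

\begin{lmm}\label{orbit}
There is a number $K$, depending only on $\U$, with the following property.
Let $U\subset V$ be a canonical subalgebra of type $\U$
 and $G$ a group of unitary automorphisms of $V$.
If the orbit $Gu$ spans a subspace of dimension at most $n$,
 then $|Gu|\leq K^{n+1}$.
\end{lmm}

\begin{proof}
Let $\varepsilon>0$ be a number to be chosen in terms of $\U$.
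The orbit lies on a sphere of radius $|u|$
 in a real Euclidean space of dimension at most $n$.
By comparing volumes, it can be partitioned into at most
 $(1+4|u|/\varepsilon)^n$ sets of diameter at most $\varepsilon$.
It is enough to bound the size of one such set $X$ in terms of $\U$.
After moving $X$ by an element of $G$, we may assume that $u\in X$.

Let $P$ be the orthogonal projection onto $U$.
We claim that there is a constant $C$, depending only on $\U$, such that
\begin{equation}\label{near}
 |ga-Pga|\leq C\varepsilon
 \qquad\mbox{for all } a\in S \mbox{ and } g\in G \mbox{ with } gu\in X .
\end{equation}
If $U=\la u\ra$, then $S=\{u\}$ and this is clear.
Suppose that $U=\ker L'_0$, and put $y=gu-u$.
Since $(gu)_{(1)}ga=L_0ga$, we have $L'_0ga=y_{(1)}ga$.
By Proposition \ref{B-modes}, the norm of this vector
 is at most a constant times $\varepsilon$.
By Lemma \ref{U-modes}(1), the non-zero eigenvalues of $L'_0$
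 in the weights concerned are bounded away from zero.
This proves (\ref{near}).

Choose $\varepsilon=\delta/(2C+1)$, with $\delta$ as in Proposition \ref{separation}.
The tuples $(Pga)_{a\in S}$ lie in a fixed bounded subset
 of the finite-dimensional space $\prod_{a\in S}\U_{\wt(a)}$.
Partition this subset into $K_1$ parts of diameter at most $\varepsilon$,
 where $K_1$ depends only on $\U$.
If $gu,hu\in X$ and the tuples of $g$ and $h$ lie in the same part, then
$$
 |h^{-1}ga-a|=|ga-ha|\leq(2C+1)\varepsilon=\delta \qquad\mbox{for } a\in S .
$$
So $gu=hu$ by Proposition \ref{separation}.
Therefore $|X|\leq K_1$.
\end{proof}

We return to the VOAs $\U_1,\dots,\U_k$ of Section 3.
For each $i$, let $U_i\subset V$ be a canonical subalgebra of type $\U_i$
 with conformal vector $u_i$,
 and let $d_i$ be a Miyamoto automorphism attached to $U_i$.
Put $G=\la d_1,\dots,d_k\ra$.

\begin{lmm}\label{group}
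If each orbit $Gu_i$ spans a subspace of dimension at most $n$,
 then $G$ is finite, and its order is bounded in terms of
 $n$ and $\U_1,\dots,\U_k$.
\end{lmm}

\begin{proof}
Let $r$ and $K$ be the largest of the numbers given by
 Lemmas \ref{order} and \ref{orbit} for the $k$ types.
For $g\in G$, the automorphism $gd_ig^{-1}$ is attached to $gU_i$.
As $U_i$ is canonical, $gU_i$ is determined by $gu_i$.
Hence $d_i$ has at most $(r!)^rK^{n+1}$ conjugates in $G$.
The centre $Z$ of $G$ is the intersection of the centralizers of the $d_i$,
 and so
$$
 m:=|G:Z|\leq\big((r!)^rK^{n+1}\big)^k .
$$
The transfer $g\mapsto g^m$ is a homomorphism from $G$ to $Z$.
Its image is abelian and is generated by the $d_i^m$, whose orders divide $r!$.
Thus the exponent of $G$ divides $m\cdot r!$.
By Schreier's lemma, the abelian group $Z$ is generated by at most $km$ elements.
Therefore $|G|\leq m\,(m\cdot r!)^{km}$.
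\end{proof}

\begin{thm}\label{main}
Let $\U_1,\dots,\U_k$ be rational VOAs of moonshine type.
There is a number $N$, depending only on $\U_1,\dots,\U_k$,
 with the following property.
If $V$ is of moonshine type, and each $d_i$ is a Miyamoto automorphism of $V$
 attached to a canonical subalgebra of type $\U_i$, then
$$
 |\la d_1,\dots,d_k\ra|\leq N .
$$
\end{thm}

\begin{proof}
Lemma \ref{group} with $n=\dim B$ shows that $G=\la d_1,\dots,d_k\ra$ is finite.
So Theorem \ref{span} applies to $G$.
We may now use Lemma \ref{group} again with $n=n_0$,
 and $n_0$ does not depend on $V$.
\end{proof}

\subsection{Virasoro and Potts Subalgebras}

Let $e\in B_\R$ be a conformal vector of central charge $c_m$.
By unitarity, $\la e\ra$ is the simple Virasoro VOA $L(c_m,0)$.
It is rational \cite{W}, and its irreducible modules
 are the $L(c_m,h_{p,q})$ with
$$
 h_{p,q}=\frac{\big(p(m+3)-q(m+2)\big)^2-1}{4(m+2)(m+3)},
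 \qquad 1\leq p\leq m+1,\quad 1\leq q\leq m+2 .
$$
Miyamoto's involution $\tau_e$ acts on the isotypic component of
 $L(c_m,h_{p,q})$ as $(-1)^{p+1}$ if $m$ is even
 and as $(-1)^{q+1}$ if $m$ is odd \cite{M1}.

\begin{thm}\label{Virasoro}
For $m,k\geq 1$ there is a number $N(m,k)$ with the following property.
If $e_1,\dots,e_k$ are real conformal vectors of a VOA of moonshine type
 with central charges in $\{c_1,\dots,c_m\}$, then
$$
 |\la\tau_{e_1},\dots,\tau_{e_k}\ra|\leq N(m,k).
$$
In particular, $|\tau_e\tau_f|\leq N(m,2)$ for any two such vectors $e$ and $f$.
\end{thm}

\begin{proof}
The subalgebras $\la e_i\ra$ are canonical,
 and there are finitely many possibilities for their types.
Apply Theorem \ref{main}.
\end{proof}

By a {\it Potts subalgebra} we mean a subVOA $U$ isomorphic to
 $L(4/5,0)\oplus L(4/5,3)$ whose conformal vector $u$ is real.
This VOA is rational and has six irreducible modules \cite{KMY},
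 denoted by $W(0)$, $W(2/5)$, $W(2/3,\pm)$ and $W(1/15,\pm)$.
Miyamoto \cite{M2} showed that there is an automorphism $\xi_U$ of $V$
 acting as $1$ on the isotypic components of $W(0)$ and $W(2/5)$,
 and as $e^{\pm 2\pi i/3}$ on those of $W(2/3,\pm)$ and $W(1/15,\pm)$.

\begin{thm}\label{Potts}
For $k\geq 1$ there is a number $N'(k)$ such that
$$
 |\la\xi_{U_1},\dots,\xi_{U_k}\ra|\leq N'(k)
$$
 for any Potts subalgebras $U_1,\dots,U_k$ of any VOA of moonshine type.
\end{thm}

\begin{proof}
We check that Potts subalgebras are canonical and all have the same type.
Let $U$ be one of them and put $\tilde U=\ker L'_0$.
This is a VOA of moonshine type, and so it is simple.
The only integers among the weights $h_{p,q}$ for $c_3=4/5$ are $0$ and $3$.
Thus $\tilde U$ is the sum of two isotypic components for $\la u\ra$.
The first is $\la u\ra$ itself, since $V_0=\C\1$.
By the fusion rule $L(4/5,3)\times L(4/5,3)=L(4/5,0)$,
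 the two components form a $\Z_2$-grading of $\tilde U$.
Hence the second is an irreducible $\la u\ra$-module \cite{DM}, and $U=\tilde U$.

The VOA $U$ is generated by $u$ and a primary vector $v$ of weight $3$.
The condition $\la v,v\ra=1$ determines $v$ up to sign, and then $v$ is real.
So any isomorphism between Potts subalgebras preserves the real forms.
Now Theorem \ref{main} applies.
\end{proof}

\begin{rmk}
The condition $V_1=0$ cannot be dropped.
The lattice VOA $V_{\Z\alpha}$ with $(\alpha,\alpha)=4$ is
$$
 L(\tfrac12,0)\otimes L(\tfrac12,0)\ \oplus\
 L(\tfrac12,\tfrac12)\otimes L(\tfrac12,\tfrac12)
$$
 (see \cite{DMZ}).
The involution $\sigma$ negating the second summand
 is a Miyamoto automorphism attached to the first Ising factor.
It negates $\alpha(-1)\1$, and so it inverts
 the automorphisms $\rho_t=\exp(it\alpha(0))$, $t\in\R$.
The product of $\rho_t\sigma\rho_t^{-1}$ and $\sigma$ is $\rho_{2t}$,
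 which has infinite order for suitable $t$.
\end{rmk}

\begin{rmk}
The case $m=1$, $k=2$ of Theorem \ref{Virasoro} is a weak form
 of Sakuma's theorem \cite{S},
 which gives the sharp bound $|\tau_e\tau_f|\leq 6$ and also determines
 the subalgebra of $B$ generated by $e$ and $f$.
For $m\geq 2$ we have not determined the best bound or this subalgebra,
 and we do not know whether $N(m,2)$ can be chosen independently of $m$.
\end{rmk}

\end{document}
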